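\documentclass[reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\O}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Rh}{\mathbf{R}_h}
\newcommand{\Th}{\mathscr{T}_h}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\fb}{\boldsymbol{f}}
\newcommand{\gb}{\boldsymbol{g}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\tb}{\boldsymbol{t}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\etb}{\boldsymbol{\eta}}
\newcommand{\sgb}{\boldsymbol{\sigma}}
\newcommand{\xib}{\boldsymbol{\xi}}
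\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The $Q_1$--$P_0$ and MITC4 elements on general quadrilateral meshes:
generic optimality and worst-case failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convergence of the $Q_1$--$P_0$ element for incompressible materials and of the MITC4 plate
element is studied on quadrilateral meshes without macroelement structure. Both elements are
written in terms of a discrete stream-function, and their analysis is reduced to the construction
of a \textit{constrained enriching operator}. It is shown that shape regularity does not imply
convergence. On an explicit family of trapezoidal meshes both elements fail for every nontrivial
load, and arbitrarily small perturbations of a rectangular grid can produce complete locking.
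These failures are exceptional. Under a mild condition at the boundary, every quasi-uniform regular
mesh, whatever its connectivity, becomes uniformly inf-sup stable after its vertices are moved by
an arbitrarily small fixed fraction of the mesh size. For independent random displacements of a
nondegenerate mesh, optimal mean-square error estimates hold uniformly in the compressibility and
in the thickness, although the inf-sup constant may tend to zero.
\end{abstract}

\section{Introduction}

A slow viscous flow, or a nearly incompressible elastic body, in a polygon $\O\subset\R^2$ is
modelled by the following problem: given $\fb$, find $(\ub,p)$ such that
\begin{equation}\label{strong}
-\boldsymbol{\Delta}\ub+\nabla p=\fb,\qquad \dv\ub+\eps p=0\quad\text{in }\O,\qquad
\ub=\boldsymbol{0}\quad\text{on }\Gamma:=\partial\O .
\end{equation}
Here $\eps\ge0$ measures the compressibility, and $\eps=0$ gives the Stokes system. The simplest
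quadrilateral discretization of \eqref{strong} uses continuous bilinear velocities and piecewise
constant pressures. It is known as the $Q_1$--$P_0$ element, or as the mean dilatation element
\cite{NPR}. Its counterpart for Reissner--Mindlin plates of thickness $t$ is the MITC4 element
\cite{BD}. Both are among the most widely used elements in engineering, and both are routinely run
on unstructured meshes.

Their theory covers much less. On rectangular grids the $Q_1$--$P_0$ pair has a checkerboard
pressure mode, and even after this mode is removed its inf-sup constant is of order $h$ \cite{BN}.
Johnson and Pitk\"aranta \cite{JP} showed that the velocity converges nevertheless. Pitk\"aranta and
Stenberg \cite{PS} extended this to meshes obtained by uniform subdivision of a coarser
quadrilateral mesh. Uniform stability is known on meshes assembled from special macroelements
\cite{St,LR}, or after bubbles are added on selected edges \cite{BL}. For MITC4, convergence
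uniform in $t$ was proved on rectangles by Bathe and Brezzi \cite{BB}, and on twice subdivided
quadrilateral meshes by Dur\'an, Hern\'andez, Hervella-Nieto, Liberman and Rodr\'{\i}guez
\cite{DHHLR}. It has also long been observed that mesh distortion tends to remove the checkerboard
mode, or to turn it into an ``impure'' mode which affects the velocity \cite{SGLG,BF,GS}.
To our knowledge, two questions have remained open since the 1980s. \textit{Do the velocity and the
plate deflection converge on every shape regular family of meshes? Are the elements stable on a
generically distorted mesh?}

In this paper we answer both questions. Our formulation shares two devices with the analysis of the Morley-type
virtual element method by Adak, Mora and Silgado \cite{AMS}. There, a discrete Stokes complex
replaces solenoidal velocities by stream-functions. An \textit{enriching operator}, defined through
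vertex values and averaged gradients, then maps continuous and discrete functions alike into the
$C^1$ virtual space of \cite{ABSV} (see also \cite{HY}). We observe that the stream-functions of
the $Q_1$--$P_0$ element, and the thin limit of MITC4, are exactly the functions of that $C^1$ space
whose edge traces are quadratic instead of cubic. In these terms, the Fortin operator we need is an
enriching operator with a correction which removes the cubic part on every edge. By duality its existence becomes a question
about flows on the mesh graph, which we decide by means of Euler's formula.

The results are as follows.
\begin{itemize}
\item The answer to the first question is negative. On a fixed family of trapezoidal meshes, which
may be taken as close to square as we wish, both elements fail to converge, even in $L^2$, for
\textit{every} nontrivial load when $\eps=O(h^2)$ or $t=O(h^2)$. These thresholds are sharp
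(Theorem~\ref{thm:trap}). For a given load, an arbitrarily small perturbation of a rectangular grid
makes the discrete Stokes velocity vanish identically (Theorem~\ref{thm:lock}).
\item An explicit local condition on the vertex positions implies inf-sup stability and optimal
error estimates, for arbitrary interior connectivity (Theorem~\ref{thm:generic}). It can always be
achieved by moving the vertices by at most $\delta h$, for any fixed $\delta>0$
(Theorem~\ref{thm:move}).
\item If the vertices are moved independently at random, both elements converge at the optimal rate
in mean square, and with high probability the inf-sup constant exceeds any fixed positive power of
$h$ (Theorem~\ref{thm:random}). For a randomly perturbed square grid it still tends to zero
(Proposition~\ref{prop:infsup}).
\end{itemize}
The positive results are two-dimensional and require quasi-uniform meshes, with the assumptions
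listed in subsection~\ref{sec:mesh}. Their constants are not optimized. The trapezoidal
counterexample extends to hexahedra (Remark~\ref{rem:3d}).

The paper is organized as follows. Section~\ref{sec:cont} states the weak problems.
Section~\ref{sec:disc} introduces the meshes, the two schemes and their stream-function form.
The enriching operator is constructed in Section~\ref{sec:enrich} and applied to the error analysis
in Section~\ref{sec:error}. Section~\ref{sec:fail} contains the counterexamples.

\section{Preliminaries and continuous weak forms}\label{sec:cont}

\subsection{Notations}
Throughout, $\O$ is a bounded, simply connected Lipschitz polygon. We write $(\cdot,\cdot)$ for the
$L^2(\O)$ product and $\|\cdot\|_{s,D}$, $|\cdot|_{s,D}$ for the norm and seminorm of $H^s(D)$,
omitting $D=\O$. We set
\[
\bH:=H^1_0(\O)^2,\qquad Q:=\{q\in L^2(\O):(q,1)=0\},\qquad \Phi:=H^2_0(\O).
\]
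For $\thb=(\theta_1,\theta_2)$ let $\thb^\perp:=(\theta_2,-\theta_1)$ and
$\rot\thb:=\partial_x\theta_2-\partial_y\theta_1=\dv\thb^\perp$. With
$\curl\psi:=(\nabla\psi)^\perp$, the solenoidal fields of $\bH$ form the space $\curl\Phi$.

We fix a symmetric, bounded and coercive bilinear form $A$ on $\bH$. It may be the vector Laplacian,
the elastic form or the bending form of a plate. Unless stated otherwise, the constants $c,C>0$
depend only on $\O$, $A$, the regularity index $\gamma$ and the mesh parameter $\rho$ introduced
below. In particular they do not depend on $h$, $\eps$ or $t$.

\subsection{The flow and plate problems}
Given $\fb\in L^2(\O)^2$ and $0\le\eps\le1$, the flow problem is: find $(\ub,p)\in\bH\times Q$
such that
\begin{equation}\label{flow}
A(\ub,\vb)-(p,\dv\vb)=(\fb,\vb),\qquad(\dv\ub,q)+\eps(p,q)=0
\qquad\forall(\vb,q)\in\bH\times Q.
\end{equation}
Given $g\in L^2(\O)$ and $0<t\le1$, the clamped plate problem is: find
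$(w,\thb)\in H^1_0(\O)\times\bH$ such that, with $\sgb:=t^{-2}(\nabla w-\thb)$,
\begin{equation}\label{plate}
A(\thb,\etb)+(\sgb,\nabla v-\etb)=(g,v)\qquad\forall(v,\etb)\in H^1_0(\O)\times\bH .
\end{equation}
Both problems are well posed \cite{BF}. As $\eps\to0$, $\ub$ tends in $\bH$ to the Stokes velocity
$\ub^0$. As $t\to0$, $(w,\thb)$ tends in $H^1$ to $(w^0,\nabla w^0)$, where $w^0\in\Phi$ solves
$A(\nabla w^0,\nabla v)=(g,v)$ for all $v\in\Phi$.

The errors will be bounded in terms of
\[
\cN_F:=\|\ub\|_{1+\gamma}+\|p\|_\gamma\quad(0\le\gamma\le1),\qquad
\cN_P:=\|\thb\|_2+\|\sgb\|_0+t\|\sgb\|_1,
\]
whenever these quantities are finite. For convex $\O$ and the usual bending form,
$\cN_P\le C\|g\|_0$ uniformly in $t$ \cite{AF}.

\section{Bilinear approximation}\label{sec:disc}

\subsection{The quadrilateral decompositions and basic setting}\label{sec:mesh}
Let $\Th$ be an edge-to-edge decomposition of $\O$ into convex quadrilaterals. Vertices are denoted
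by $a,b,c$ and their positions by $\xb_a,\xb_b,\xb_c$. Two vertices joined by an edge are
\textit{neighbours}. An interior vertex is \textit{exceptional} if it is the only interior vertex
of some cell. For a fixed $\rho>0$ we assume:
\begin{itemize}
\item[$\mathbf{A_1}$:] all edge lengths lie in $[\rho h,h/\rho]$ and all angles lie in
$[\rho,\pi-\rho]$;
\item[$\mathbf{A_2}$:] every interior edge has an interior endpoint, and every interior vertex has
at most one neighbour on $\Gamma$, or at most two if it is exceptional.
\end{itemize}
Assumption $\mathbf{A_2}$ concerns only the first layer of cells. For three vertices we put
\[
[b,c,c']:=h^{-2}\det(\xb_c-\xb_b,\xb_{c'}-\xb_b).
\]
For independent random displacements, and only there, we also assume:
\begin{itemize}
\item[$\mathbf{A_3}$:] $|[b,c,c']|\ge\rho$ for any three distinct neighbours $b,c,c'$ of an interior
vertex.
\end{itemize}

Let $\dist$ be the graph distance, and let $B(a,r)$ be the set of interior vertices $b$ with
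$\dist(a,b)\le r$. For every interior edge $e$ we fix an interior endpoint $a_e$. By $\mathbf{A_1}$,
an interior vertex has between $3$ and $d_*:=2\pi/\rho$ neighbours, and
\begin{equation}\label{growth}
\#B(a,r)\le C(1+r)^2 .
\end{equation}
Every cycle of edges encloses a union of quadrilaterals, so the mesh graph is bipartite. By
$\mathbf{A_2}$, a cell with only one interior vertex has two consecutive boundary edges, and thus
fills a corner of $\O$. Hence distinct exceptional vertices belong to distinct corners, and for
small $h$ their graph distance is at least $c_0/h$, with $c_0=c_0(\O,\rho)>0$. In
Sections~\ref{sec:enrich} and~\ref{sec:error} we assume that $h\le h_0(\O,\rho)$ is sufficiently
small.

\subsection{The discrete schemes}
Let $F_K$ be the bilinear map of the unit square onto $K\in\Th$. Let $V_h\subset H^1_0(\O)$ consist
of the functions $v$ such that every $v\circ F_K$ is bilinear, and let $\bH_h:=V_h^2$. We denote by
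$\Pi_0$ the $L^2$-projection onto piecewise constants and put $Q_h:=\Pi_0Q$.

The $Q_1$--$P_0$ scheme is \eqref{flow} posed in $\bH_h\times Q_h$. It has a solution
$(\ub_h,p_h)$ on every mesh, and $\ub_h$ is unique. Its inf-sup constant is
\[
\beta_h:=\inf_{q_h\in Q_h\setminus\{0\}}\ \sup_{\vb_h\in\bH_h\setminus\{\boldsymbol0\}}
\frac{(q_h,\dv\vb_h)}{\|q_h\|_0\,|\vb_h|_1}.
\]

Let $\boldsymbol\Sigma_h\subset H_0(\rot;\O)$ be the lowest order edge element space: on each cell,
$DF_K^{T}(\sgb_h\circ F_K)$ has the form $(\alpha_1+\alpha_2\hat y,\alpha_3+\alpha_4\hat x)$. Let
$\Rh$ be the interpolation operator onto $\boldsymbol\Sigma_h$ which preserves the moments
$\int_e\sgb\cdot\tb_e$, where $\tb_e$ is a unit tangent. We have
$\nabla V_h\subset\boldsymbol\Sigma_h$, and the local spaces contain the constants. Scaling gives
(see \cite{DHHLR})
\begin{equation}\label{Rh}
\|\sgb-\Rh\sgb\|_0\le Ch|\sgb|_1,\qquad
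c\|\sgb_h\|_0^2\le\sum_e\Big(\int_e\sgb_h\cdot\tb_e\Big)^2\le C\|\sgb_h\|_0^2,
\end{equation}
for $\sgb\in H^1(\O)^2\cap H_0(\rot;\O)$ and $\sgb_h\in\boldsymbol\Sigma_h$.

The MITC4 scheme is: find $(w_h,\thb_h)\in X_h:=V_h\times\bH_h$ such that, with
$\sgb_h:=t^{-2}(\nabla w_h-\Rh\thb_h)$,
\begin{equation}\label{mitc}
A(\thb_h,\etb_h)+(\sgb_h,\nabla v_h-\Rh\etb_h)=(g,v_h)\qquad\forall(v_h,\etb_h)\in X_h .
\end{equation}
We measure its error by
\[
\mathcal E_P:=|\thb-\thb_h|_1+|w-w_h|_1+t\|\sgb-\sgb_h\|_0 .
\]

The discrete solutions satisfy the energy identities
\begin{equation}\label{energy}
A(\ub_h,\ub_h)+\eps\|p_h\|_0^2=(\fb,\ub_h),\qquad
A(\thb_h,\thb_h)+t^2\|\sgb_h\|_0^2=(g,w_h).
\end{equation}
Moreover, $|w_h|_1\le t^2\|\sgb_h\|_0+C|\thb_h|_1$. Hence, on every mesh,
\begin{equation}\label{apriori}
|\ub_h|_1\le C\|\fb\|_{-1}\le C\cN_F,\qquad
|\thb_h|_1+|w_h|_1+t\|\sgb_h\|_0\le C\|g\|_{-1}\le C\cN_P .
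\end{equation}

\subsection{The stream-function form}
A \textit{flow} $\omega$ assigns to each oriented interior edge $ab$ a number
$\omega_{ab}=-\omega_{ba}$. Sums over $e$ run over the interior edges, each with a fixed
orientation.

Let $X:=(H^1_0(\O)\cap C(\overline\O))\times\bH$. This space contains $X_h$ and the pairs
$(\psi,\nabla\psi)$ with $\psi\in\Phi$. The \textit{edge defect} of $(w,\thb)\in X$ is the flow
\[
\Lambda_{ab}(w,\thb):=w(\xb_b)-w(\xb_a)-\int_{ab}\thb\cdot\tb_{ab}.
\]
The same expression vanishes on boundary edges. For a pair in $X_h$ with nodal values
$w_a,\thb_a$, it equals
\[
w_b-w_a-\tfrac12(\thb_a+\thb_b)\cdot(\xb_b-\xb_a).
\]
Orienting $\partial K$ counterclockwise, we have
\begin{equation}\label{stokes}
\int_K\rot\thb=-\sum_{ab\subset\partial K}\Lambda_{ab}(w,\thb)\qquad\forall(w,\thb)\in X.
\end{equation}

\begin{lemma}\label{lem:complex}
For all $(w_h,\thb_h)\in X_h$,
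\begin{equation}\label{defect}
ch^2\|\Pi_0\rot\thb_h\|_0^2\le\|\nabla w_h-\Rh\thb_h\|_0^2\le C\sum_e\Lambda_e(w_h,\thb_h)^2 .
\end{equation}
Moreover, $\Pi_0\dv\thb_h^\perp=0$ if and only if $\Lambda(w_h,\thb_h)=0$ for some $w_h\in V_h$.
\end{lemma}
\begin{proof}
The numbers $\Lambda_e(w_h,\thb_h)$ are the edge moments of $\nabla w_h-\Rh\thb_h$. Thus
\eqref{Rh} and \eqref{stokes} give \eqref{defect} and the ``if'' part.

Conversely, let $\Pi_0\rot\thb_h=0$. Since $\O$ is simply connected, the integral of
$\thb_h\cdot\tb$ along a path of edges from $\Gamma$ to a vertex $a$ does not depend on the path.
We take it as $w_a$.
\end{proof}

\begin{remark}
The numbers $(w_a,\thb_a)$ are the degrees of freedom, namely vertex values and gradients, of the
$C^1$ virtual space used in \cite{AMS}. The trace of the corresponding virtual function on an edge
$e$ is a cubic with third derivative $-12\Lambda_e/|e|^3$. So $\Lambda=0$ means that all edge traces
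are quadratic. We only use the degrees of freedom of these functions.
\end{remark}

For a flow $\omega$ and an interior vertex $a$ we define, summing over the neighbours $b$ of $a$,
\[
M_a\omega:=\Big(\sum_b\omega_{ab},\ h^{-1}\sum_b\omega_{ab}(\xb_b-\xb_a)\Big)\in\R^3 .
\]
Collecting the coefficients of each vertex shows that $M$ is, up to scaling, the adjoint of
$\Lambda$:
\begin{equation}\label{dual}
\sum_e\omega_e\Lambda_e(w_h,\thb_h)=-\sum_a\big(w_a,\tfrac h2\thb_a\big)\cdot M_a\omega
\qquad\forall(w_h,\thb_h)\in X_h .
\end{equation}

\section{A constrained enriching operator}\label{sec:enrich}

\subsection{Construction of the operator}
As in \cite{AMS}, we begin with vertex values and averages. For $(w,\thb)\in X$, let
$(w_I,\thb_I)\in X_h$ be defined at each interior vertex $a$ by
\[
w_I(\xb_a):=w(\xb_a),\qquad
\thb_I(\xb_a):=\frac1{\#\{K\ni\xb_a\}}\sum_{K\ni\xb_a}(\boldsymbol\Pi^1_K\thb)(\xb_a),
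\]
where $\boldsymbol\Pi^1_K$ is the $L^2(K)$-projection onto affine fields. Let $\widetilde K$ be the
union of the cells which touch $K$. For $0\le\gamma\le1$ we have the usual estimate
\begin{equation}\label{clement}
h^{-1}\|\thb-\thb_I\|_{0,K}+|\thb-\thb_I|_{1,K}\le Ch^\gamma|\thb|_{1+\gamma,\widetilde K}.
\end{equation}
Indeed, the local spaces contain the affine functions, so it suffices to compare $\thb_I$ with the
affine Bramble--Hilbert approximation of $\thb$ on $\widetilde K$. Their nodal values differ by at
most the right-hand side of \eqref{clement}. This follows from an inverse inequality at interior
vertices, and from the trace inequality on a boundary edge at boundary vertices.

The pair $(w_I,\thb_I)$ does not have the same edge defect as $(w,\thb)$. We can correct it if, for
every interior edge $e$, there are $\kappa_e,r_e\ge1$ such that
\begin{equation}\label{control}
|\omega_e|\le\kappa_e\max_{a\in B(a_e,r_e)}|M_a\omega|\qquad\text{for all flows }\omega .
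\end{equation}
In that case we put $W_e:=\kappa_e^2r_e^3$ and
\[
\|\thb\|_{\gamma,W}^2:=\sum_eW_e|\thb|^2_{1+\gamma,D_e}.
\]
Here $D_e$ is the intersection of $\O$ with a disc of radius $Ch$ which contains $\widetilde K$ for
both cells $K$ adjacent to $e$. The sets $D_e$ have bounded overlap.

\begin{proposition}\label{prop:E}
Assume \eqref{control}. Then there is a linear operator $E_h:X\to X_h$,
$E_h(w,\thb)=(w_E,\thb_E)$, such that
\[
\Lambda(w_E,\thb_E)=\Lambda(w,\thb),\qquad
|\thb-\thb_E|_1\le Ch^\gamma\|\thb\|_{\gamma,W}\quad(0\le\gamma\le1).
\]
\end{proposition}
\begin{proof}
By \eqref{control}, $\omega_e$ is a linear function of $(M_a\omega)_{a\in B(a_e,r_e)}$ with
Euclidean norm at most $\kappa_e$. Hence there are vectors $y_a^e\in\R^3$, vanishing for
$a\notin B(a_e,r_e)$, such that
\[
\omega_e=\sum_ay_a^e\cdot M_a\omega\quad\text{for all flows }\omega,\qquad
\sum_a|y_a^e|^2\le\kappa_e^2 .
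\]
Let $m_e:=\Lambda_e(w,\thb)-\Lambda_e(w_I,\thb_I)=\int_e(\thb_I-\thb)\cdot\tb_e$. The trace
inequality and \eqref{clement} give $|m_e|\le Ch^{1+\gamma}|\thb|_{1+\gamma,D_e}$. Define
$(w^*,\thb^*)\in X_h$ by
\[
\big(w^*_a,\tfrac h2\thb^*_a\big):=-\sum_em_ey^e_a .
\]
By \eqref{dual}, $\Lambda(w^*,\thb^*)=m$. Thus $E_h(w,\thb):=(w_I+w^*,\thb_I+\thb^*)$ has the
required edge defect.

By \eqref{growth}, $\sum_e(1+\dist(a,a_e))^{-3}\le C$ for every $a$. The Cauchy--Schwarz inequality
therefore yields
\[
|\thb^*|_1^2\le C\sum_a|\thb^*_a|^2
\le Ch^{-2}\sum_a\sum_e(1+\dist(a,a_e))^3m_e^2|y_a^e|^2\le Ch^{-2}\sum_eW_em_e^2 .
\]
Together with \eqref{clement}, this proves the estimate.
\end{proof}

The rest of this section establishes \eqref{control}.

\subsection{A combinatorial lemma}
We need two kinds of local configurations, and we attach a number $P$ to each.
\begin{itemize}
\item A \textit{triple} at an interior vertex $a$ consists of three distinct neighbours $b,c,c'$ of
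$a$. Its number is $P:=[b,c,c']$.
\item A \textit{frame} consists of a cycle $a_1a_2a_3a_4$ of four interior vertices and, for each
$i$, two distinct neighbours $b_i,c_i$ of $a_i$ which are not on the cycle. We require that $b_1$ is
interior and that $b_1\notin\{b_3,c_3\}$. With indices modulo $4$, its number is
\begin{equation}\label{frame}
P:=\prod_{i=1}^4[a_{i+1},b_i,c_i]-\prod_{i=1}^4[a_{i-1},b_i,c_i].
\end{equation}
\end{itemize}
The next result rests on a count with Euler's formula, of the kind familiar from the rigidity
theory of polyhedra.

\begin{lemma}\label{lem:comb}
There is an integer $L=L(\rho)$ with the following properties. Let $\cS$ be a set of interior
edges, let $d(a)$ be the number of edges of $\cS$ at the interior vertex $a$, and let $d(a_0)>0$.
\begin{itemize}
\item[(i)] If $d(a)\notin\{1,2,3\}$ for all $a\in B(a_0,L)$, there is a frame with
$a_1,\dots,a_4\in B(a_0,L)$ such that the edges of $\cS$ at $a_i$ are exactly those leading to
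$a_{i-1}$, $a_{i+1}$, $b_i$ and $c_i$.
\item[(ii)] If $d(a)\notin\{1,2,3\}$ for all interior vertices $a$, then $\#\cS\ge c_0/h$.
\end{itemize}
\end{lemma}
\begin{proof}
For $r\ge0$ let $S_r$ be the set of interior vertices that can be reached from $a_0$ by a path of at
most $r$ edges of $\cS$ which avoids $\Gamma$. For $r\ge1$ let $G$ be the graph formed by $S_r$ and
all edges of $\cS$ between its vertices. It is connected, plane and bipartite. Write $n:=\#S_r$ and
$\nu:=\#(S_r\setminus S_{r-1})$.

\textit{Step 1: the count.} Suppose that $d\ge4$ on $S_r$ and that $S_r$ contains at most one
exceptional vertex. Let $d_\Gamma(a)$ be the number of edges of $\cS$ from $a$ to $\Gamma$. Then
$\deg_Ga=d(a)-d_\Gamma(a)$ for $a\in S_{r-1}$.

Let $|F|$ be the length of the boundary walk of a face $F$ of $G$, and let $F_0$ be the unbounded
face. Bounded faces have $|F|\ge4$. A vertex with $d_\Gamma(a)>0$ is joined to $\Gamma$ by a segment
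which does not cross $G$, so it lies on $F_0$. By $\mathbf{A_2}$,
\[
|F_0|\ge\sum_{a\in S_{r-1}}d_\Gamma(a)-1 .
\]
Euler's formula can be written as $\sum_a(\deg_Ga-4)+\sum_F(|F|-4)=-8$. It follows that
\begin{equation}\label{euler}
0\le Y:=\sum_{a\in S_{r-1}}(d(a)-4)+\sum_{F\ne F_0}(|F|-4)\le4\nu-3 .
\end{equation}

\textit{Step 2: proof of (ii).} Take $r$ so large that $\nu=0$. Then \eqref{euler} is impossible,
so $S_r$ contains two exceptional vertices. A path of $\cS$ which joins them has at least $c_0/h$
edges.

\textit{Step 3: a regular face.} Let $\alpha:=(10d_*+3)^{-1}$. If $\nu>\alpha n$ for all
$1\le r\le L$, then $\#S_L\ge(1-\alpha)^{-L}$. We fix $L$ so large that this contradicts
\eqref{growth}, and choose $r\le L$ with $\nu\le\alpha n$. For $h\le h_0$ the set $B(a_0,L)$ contains
at most one exceptional vertex, so Step~1 applies under the hypothesis of (i).

The vertices of $S_{r-1}$ have degree at least $3$ in $G$, except possibly one of degree $2$. Hence
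$G$ has at least $\frac12(3(n-\nu)-1)$ edges, and its number of bounded faces is at least
\[
\tfrac12(n-3\nu+1)>5d_*\nu .
\]
Call a bounded face irregular if it has length greater than $4$, or contains a vertex outside
$S_{r-1}$, or contains a vertex with $d>4$. By \eqref{euler} there are at most
$d_*(Y+\nu)\le5d_*\nu$ irregular faces. So some bounded face $F$ is the interior of a cycle
$a_1a_2a_3a_4$ with $a_i\in S_{r-1}$ and $d(a_i)=4$.

\textit{Step 4: the frame.} Let $b_i,c_i$ be the endpoints of the other two edges of $\cS$ at $a_i$.
They are not on the cycle, because the graph is bipartite. Choose $i\in\{1,3\}$ and $j\in\{2,4\}$
such that $a_i$ and $a_j$ are not exceptional. By $\mathbf{A_2}$ we may assume that $b_i$ and $b_j$
are interior. They then belong to $S_r$, and they are distinct because the graph is bipartite.

Suppose that $b_i\in\{b_{i+2},c_{i+2}\}$ and $b_j\in\{b_{j+2},c_{j+2}\}$. Then $a_1b_ia_3$ and
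$a_2b_ja_4$ are disjoint paths of $G$ outside $F$ whose endpoints alternate on $\partial F$. This
contradicts the Jordan curve theorem. So one of the two inclusions fails, and a cyclic relabelling
gives a frame.
\end{proof}

\subsection{Generic meshes}
Let $0<s\le1$. We say that $\Th$ is \textit{$s$-generic near $a_0$} if $|P|\ge s$ for all triples at
vertices of $B(a_0,L)$ and all frames whose cycle lies in $B(a_0,L)$. We say that $\Th$ is
\textit{$s$-generic} if $|P|\ge s$ for all its triples and frames.

If $c,c'$ are neighbours of an interior vertex $a$, the function
$\xb\mapsto h^{-2}\det(\xb_c-\xb,\xb_{c'}-\xb)$ is affine. It is bounded by $C$ at $\xb_a$, and its
gradient is bounded by $C/h$. Therefore
\begin{equation}\label{affine}
\Big|\sum_b\omega_{ab}[b,c,c']\Big|\le C|M_a\omega| .
\end{equation}
The terms with $b=c$ and $b=c'$ vanish.

\begin{lemma}\label{lem:local}
There is an integer $N=N(\rho)$ such that, if $\Th$ is $s$-generic near $a_e$, then \eqref{control}
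holds for $e$ with $r_e=L$ and $\kappa_e=Cs^{-N}$.
\end{lemma}
\begin{proof}
Put $B:=B(a_e,L)$, and let $N$ be a strict upper bound for the number of edges with an endpoint in
$B$. Let $\zeta:=s/C_1$, where $C_1>1$ is a large constant. Suppose that some flow satisfies
\[
\max_{a\in B}|M_a\omega|<\zeta^N|\omega_e| .
\]
One of the $N$ intervals $[\zeta^{k+1}|\omega_e|,\zeta^k|\omega_e|)$, $0\le k<N$, contains no value
$|\omega_{e'}|$ of an edge $e'$ which meets $B$. For that $k$ put $\tau:=\zeta^k|\omega_e|$. Let $\cS$
be the set of edges $e'$ which meet $B$ and satisfy $|\omega_{e'}|\ge\tau$. Then $e\in\cS$, and the
remaining edges which meet $B$ have $|\omega_{e'}|<\zeta\tau$. By \eqref{affine},
\begin{equation}\label{large}
\Big|\sum_{b:\,ab\in\cS}\omega_{ab}[b,c,c']\Big|\le C\zeta\tau
\end{equation}
for all $a\in B$ and all neighbours $c,c'$ of $a$.

Assume first that some $a\in B$ has $1\le d(a)\le3$. Take a triple $b,c,c'$ at $a$ which contains
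the other endpoints of all edges of $\cS$ at $a$, with $ab\in\cS$. Then \eqref{large} gives
$s\tau\le C\zeta\tau$.

Otherwise Lemma~\ref{lem:comb}(i) provides a frame. By \eqref{large}, the numbers
$z_i:=\omega_{a_ia_{i+1}}$ satisfy
\[
\big|z_i[a_{i+1},b_i,c_i]-z_{i-1}[a_{i-1},b_i,c_i]\big|\le C\zeta\tau,\qquad i=1,\dots,4 .
\]
The matrix of this system has bounded entries, and its determinant is the number $P$ of
\eqref{frame}. Cramer's rule gives $s\tau\le|Pz_1|\le C\zeta\tau$.

In both cases $C_1\le C$, which is false for $C_1$ large.
\end{proof}

\subsection{Perturbed meshes}
Let $\Th$ satisfy $\mathbf{A_1}$ and $\mathbf{A_2}$. A \textit{$\delta$-perturbation} of $\Th$ is
obtained by moving each interior vertex by at most $\delta h$, keeping the connectivity and the
boundary vertices. We always take $0<\delta\le\delta_0(\rho)$, so that the result is a mesh of $\O$
which satisfies $\mathbf{A_1}$ with $\rho/2$, and also $\mathbf{A_3}$ with $\rho/2$ if $\Th$ satisfies
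$\mathbf{A_3}$. In a \textit{random $\delta$-perturbation} the displacements are independent and
uniformly distributed in the disc of radius $\delta h$.

\begin{lemma}\label{lem:small}
For every triple and every frame of a random $\delta$-perturbation,
$\mathbb P(|P|<s)\le Cs^{1/8}/\delta$.
\end{lemma}
\begin{proof}
Rescale so that $h=1$ and place the origin at an unperturbed vertex of the configuration. Then $P$
is a polynomial of degree at most $8$ in the coordinates of at most $12$ interior vertices. The
positions of the boundary vertices are parameters. They lie in a compact set on which any two
neighbours of the same interior vertex are at distance at least $c$.

We claim that $P$ is never the zero polynomial. For a triple this holds because one of its vertices
is interior, by $\mathbf{A_2}$. For a frame, choose the free points among the $b_i,c_i$ so that
$\xb_{b_i}\ne\xb_{c_i}$ for all $i$ and $[b_1,b_3,c_3]\ne0$. This is possible because $b_1$ is
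interior and differs from $b_3$ and $c_3$. Now set $\xb_{a_4}:=\xb_{b_1}$. The second product in
\eqref{frame} vanishes, and $[a_4,b_3,c_3]\neq0$. We can then choose $\xb_{a_1},\xb_{a_2},\xb_{a_3}$
so that the first product is nonzero.

By compactness, the largest coefficient of $P$ is at least $c$ in modulus. Hence
$\sup_U|P|\ge c\delta^8$ on the product $U\subset\R^m$, $m\le24$, of the perturbation discs. The
Remez inequality of Brudnyi and Ganzburg \cite{BG} states that
\[
\sup_U|P|\le(4m|U|/|Z|)^k\sup_Z|P|
\]
for a convex body $U\subset\R^m$, a subset $Z\subset U$ of positive measure and a polynomial of
degree at most $k$. We apply it with $k=8$ and $Z=U\cap\{|P|<s\}$.
\end{proof}

A randomly perturbed mesh is not $s$-generic everywhere for a fixed $s$. However, the places where
it fails form small clusters, and these can be controlled from outside.

\begin{proposition}\label{prop:random}
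Let $\Th$ satisfy $\mathbf{A_1}$--$\mathbf{A_3}$ and let $k\ge1$. For a random
$\delta$-perturbation there is an event $\mathcal G$, with
$\mathbb P(\mathcal G^c)\le Ch^{-2}\exp(-c_0/h)$, on which \eqref{control} holds with weights
satisfying
\[
\mathbb E\big[W_e^k\,1_{\mathcal G}\big]\le C(k,\delta)\qquad\text{for every interior edge }e .
\]
\end{proposition}
\begin{proof}
Call $e$ \textit{bad} if the perturbed mesh is not $s$-generic near $a_e$, where $s$ is fixed below.
Two bad edges are adjacent if they share an interior vertex. Let $n_e$ be the number of edges in the
connected cluster of bad edges which contains $e$, with $n_e=0$ if $e$ is not bad. Let $\mathcal G$
be the event that $n_e<c_0/h$ for all $e$.

\textit{Step 1: the estimate on a cluster.} Assume $\mathcal G$. Put $r_e:=n_e+L+1$ and, for a flow
$\omega$, put $\mu:=\max_{a\in B(a_e,r_e)}|M_a\omega|$. Let $e$ be bad. An edge which is outside the
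cluster of $e$, but meets it at an interior vertex, is not bad. By Lemma~\ref{lem:local},
$|\omega|\le Cs^{-N}\mu$ on such edges.

We estimate the edges of the cluster one at a time. Let $\cS\ne\emptyset$ be the set of those not
yet estimated. By Lemma~\ref{lem:comb}(ii), some interior vertex $a$ has $1\le d(a)\le3$. Choose a
triple $b,c,c'$ at $a$ as in the proof of Lemma~\ref{lem:local}. Then \eqref{affine} and
$\mathbf{A_3}$ give
\[
|\omega_{ab}|\le C\Big(\mu+\max_{ab'\notin\cS}|\omega_{ab'}|\Big),
\]
where an empty maximum is zero. After at most $n_e$ steps we obtain \eqref{control} with
$\kappa_e=Cs^{-N}C_2^{\,n_e}$. The constant $C_2\geq 1$ does not depend on $s$. If $e$ is not bad,
the same bound is Lemma~\ref{lem:local}.

\textit{Step 2: the size of the clusters.} We use Peierls' counting argument. The degrees are
bounded, so there are at most $C_3^n$ connected sets of $n$ edges which contain $e$. Whether $e'$ is
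bad depends only on the vertices in $B(a_{e'},L+1)$. Hence each of these sets contains at least
$n/C_4$ edges for which the events of being bad are mutually independent. By Lemma~\ref{lem:small},
for small $s$,
\[
\mathbb P(n_e\ge n)\le C_3^n\big(Cs^{1/8}/\delta\big)^{n/C_4}.
\]
We fix $s=s(k,\delta)$ so that the right-hand side is at most $C_2^{-2kn}\exp(-n)$. Since
$W_e\le Cs^{-2N}C_2^{2n_e}(n_e+L+1)^3$, the moment bound follows. The bound for
$\mathbb P(\mathcal G^c)$ follows by summing over the $O(h^{-2})$ edges.
\end{proof}

\section{Error analysis}\label{sec:error}

\subsection{An abstract convergence result}
The operator $E_h$ provides a Fortin operator for the flow problem. It also provides the commuting
interpolant required by the argument of Dur\'an and Liberman \cite{DL} for plates.

\begin{theorem}\label{thm:abstract}
Assume \eqref{control}. Then $\beta_h\ge c\,(\max_eW_e)^{-1/2}$, and
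\begin{align}
|\ub-\ub_h|_1+\beta_h\|p-p_h\|_0&\le Ch^\gamma\big(\|\ub\|_{\gamma,W}+\|p\|_\gamma\big),
\label{abs:flow}\\
\mathcal E_P&\le Ch\big(\|\thb\|_{1,W}+\cN_P\big).\label{abs:plate}
\end{align}
\end{theorem}
\begin{proof}
For $\vb=\etb^\perp\in\bH$ put $\Pi_F\vb:=\etb_E^\perp$, where $\etb_E$ is the second component of
$E_h(0,\etb)$. By \eqref{stokes} and Proposition~\ref{prop:E},
\[
\Pi_0\dv\Pi_F\vb=\Pi_0\dv\vb,\qquad|\vb-\Pi_F\vb|_1\le Ch^\gamma\|\vb\|_{\gamma,W}.
\]
The case $\gamma=0$ and the continuous inf-sup condition give the bound for $\beta_h$.

Let $\vb_h:=\ub_h-\Pi_F\ub$ and $q_h:=p_h-\Pi_0p$. Then $\Pi_0\dv\vb_h=-\eps q_h$. Subtracting the
continuous and discrete momentum equations, we find
\[
A(\vb_h,\vb_h)+\eps\|q_h\|_0^2=A(\ub-\Pi_F\ub,\vb_h)-(p-\Pi_0p,\dv\vb_h).
\]
This bounds the velocity error. The same equations give
$\beta_h\|q_h\|_0\le C(|\ub-\ub_h|_1+\|p-\Pi_0p\|_0)$. Since $\beta_h\le C$, we obtain
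\eqref{abs:flow}.

For the plate, $\cN_P<\infty$ implies $w\in H^2(\O)$, so $(w_E,\thb_E):=E_h(w,\thb)$ is defined. We
have $\nabla w_E-\Rh\thb_E=t^2\Rh\sgb$, because both sides have the edge moments $\Lambda(w,\thb)$.
From \eqref{plate} and \eqref{mitc},
\[
A(\thb-\thb_h,\etb_h)+(\sgb-\sgb_h,\nabla v_h-\Rh\etb_h)=(\sgb,\etb_h-\Rh\etb_h)
\qquad\forall(v_h,\etb_h)\in X_h .
\]
Take $v_h:=w_E-w_h$ and $\etb_h:=\thb_E-\thb_h$, so that
$\nabla v_h-\Rh\etb_h=t^2(\Rh\sgb-\sgb_h)$. Then
\[
A(\etb_h,\etb_h)+t^2\|\Rh\sgb-\sgb_h\|_0^2
=A(\thb_E-\thb,\etb_h)+t^2(\Rh\sgb-\sgb,\Rh\sgb-\sgb_h)+(\sgb,\etb_h-\Rh\etb_h).
\]
By \eqref{Rh} and the triangle inequality,
\[
|\thb-\thb_h|_1+t\|\sgb-\sgb_h\|_0\le C\big(|\thb-\thb_E|_1+th|\sgb|_1+h\|\sgb\|_0\big).
\]
Finally, $\nabla(w-w_h)=t^2(\sgb-\sgb_h)+(\thb-\thb_h)+(\thb_h-\Rh\thb_h)$. Estimate
\eqref{abs:plate} now follows from Proposition~\ref{prop:E}, \eqref{Rh} and \eqref{apriori}.
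\end{proof}

\subsection{Stability and error estimates on generic meshes}

\begin{theorem}\label{thm:generic}
Let $\Th$ satisfy $\mathbf{A_1}$ and $\mathbf{A_2}$, and let it be $s$-generic. Then
$\beta_h\ge cs^N$, and
\[
|\ub-\ub_h|_1+s^N\|p-p_h\|_0\le Cs^{-N}h^\gamma\cN_F,\qquad \mathcal E_P\le Cs^{-N}h\,\cN_P .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, \eqref{control} holds with $W_e\le Cs^{-2N}$. We apply
Theorem~\ref{thm:abstract}.
\end{proof}

\begin{theorem}\label{thm:move}
Let $\Th$ satisfy $\mathbf{A_1}$ and $\mathbf{A_2}$, and let $0<\delta\le\delta_0$. Then some
$\delta$-perturbation of $\Th$ is $s$-generic with $s=c\delta^8$. On that mesh
$\beta_h\ge c\delta^{8N}$, and the error estimates of Theorem~\ref{thm:generic} hold.
\end{theorem}
\begin{proof}
Consider a random $\delta$-perturbation and the events $\{|P|<s\}$, one for each triple and frame.
Each configuration shares vertices with at most $m=m(\rho)$ others, and its event is independent of
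the family of all remaining events. The Lov\'asz local lemma \cite{EL} states that, in this
situation, with positive probability none of the events occurs, provided each has probability at
most $1/(4m)$. By Lemma~\ref{lem:small}, this is the case for $s=c\delta^8$.
\end{proof}

\begin{remark}
The customary trapezoidal test meshes \cite{ABF} have vertices $h(i,j)$ for even $j$ and
$h(i,j+(-1)^i\delta)$ for odd $j$, with $0<\delta<1$. Up to a translation, the neighbours of an
interior vertex are $h(\pm1,0)$ and $h(0,\pm1+(-1)^i\delta)$, so no three of them are collinear. The
cycle of a frame is a cell, and the ratio of the two products in \eqref{frame} is
$((1-\delta)/(1+\delta))^{\pm2}\ne1$. These meshes are therefore $s$-generic with $s$ independent of
$h$. Tests on them cannot reveal the failure described in subsection~\ref{sec:trap}.
\end{remark}

\subsection{Error estimates on randomly perturbed meshes}

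\begin{theorem}\label{thm:random}
Let $\Th$ satisfy $\mathbf{A_1}$--$\mathbf{A_3}$. On a random $\delta$-perturbation of $\Th$,
\[
\big(\mathbb E\,|\ub-\ub_h|_1^2\big)^{1/2}\le C(\delta)h^\gamma\cN_F,\qquad
\big(\mathbb E\,\mathcal E_P^2\big)^{1/2}\le C(\delta)h\,\cN_P,
\]
uniformly in $0\le\eps\le1$ and $0<t\le1$. Moreover, for all $\alpha,j>0$,
\[
\mathbb P(\beta_h<h^\alpha)\le C(\alpha,j,\delta)h^j .
\]
\end{theorem}
\begin{proof}
The sets $D_e$ can be chosen independently of the perturbation. Proposition~\ref{prop:random} with
$k=1$ then gives
\[
\mathbb E\big[\|\ub\|^2_{\gamma,W}1_{\mathcal G}\big]
\le C(\delta)\sum_e|\ub|^2_{1+\gamma,D_e}\le C(\delta)\|\ub\|^2_{1+\gamma},
\]
and the same holds for $\thb$ with $\gamma=1$. On $\mathcal G$ we use Theorem~\ref{thm:abstract}.
On $\mathcal G^c$, whose probability is at most $Ch^2$, the errors are bounded by $C\cN_F$ and
$C\cN_P$ because of \eqref{apriori}. This proves the error estimates.

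For general $k$, Theorem~\ref{thm:abstract} and Markov's inequality give
\[
\mathbb P(\beta_h<h^\alpha)\le\mathbb P(\mathcal G^c)
+\sum_e\mathbb P\big(\mathcal G\cap\{W_e>ch^{-2\alpha}\}\big)
\le Ch^{-2}\exp(-c_0/h)+C(k,\delta)h^{2k\alpha-2}.
\]
We choose $k$ with $2k\alpha-2\ge j$.
\end{proof}

\section{Meshes on which the schemes fail}\label{sec:fail}
In this section $\O=(0,1)^2$ and the meshes have the connectivity of a rectangular grid. The
vertices are $a=(i,j)$, and we write $(-1)^a:=(-1)^{i+j}$. The neighbours of $a$ are labelled
$E,N,W,S$, and the cells at $a$ are labelled $NE,NW,SW,SE$. The cell with lower left vertex $(i,j)$
is $K_{ij}$.

On a cell with counterclockwise vertices $1,\dots,4$, the trapezoidal rule on the edges gives
\begin{equation}\label{diag}
\int_K\rot\thb_h=\tfrac12(\thb_1-\thb_3)\cdot(\xb_2-\xb_4)+\tfrac12(\thb_2-\thb_4)\cdot(\xb_3-\xb_1).
\end{equation}
Let $q_h$ equal $(-1)^{i+j}\chi_{K_{ij}}$ on $K_{ij}$, for given numbers $\chi_K$. Summing
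\eqref{diag} over the cells, we obtain for $\thb_h\in\bH_h$
\begin{equation}\label{checker}
\begin{split}
(q_h,\rot\thb_h)=\tfrac12\sum_a(-1)^a\thb_a\cdot\big[&\chi_{NE}(\xb_E-\xb_N)-\chi_{NW}(\xb_N-\xb_W)\\
&+\chi_{SW}(\xb_W-\xb_S)-\chi_{SE}(\xb_S-\xb_E)\big].
\end{split}
\end{equation}

\subsection{Complete locking arbitrarily close to a rectangular grid}
When a perturbation destroys the checkerboard mode, the velocity has to satisfy one more
constraint. This is the mechanism behind the impure modes of \cite{SGLG}. We show that the new
constraint can be prescribed at will.

\begin{theorem}\label{thm:lock}
Let $n\ge3$ and $r>0$, and consider the uniform grid with $n\times(n+1)$ cells.
\begin{itemize}
\item[(i)] For every $\fb\in L^2(\O)^2$, the interior vertices can be moved by at most $r$ so that
the $Q_1$--$P_0$ velocity for $\eps=0$ is $\ub_h=\boldsymbol0$.
\item[(ii)] For every $g\in L^2(\O)$, the interior vertices can be moved by at most $r$ so that the
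MITC4 solution $(w_h,\thb_h)$ tends to zero as $t\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $r$ is so small that all perturbed meshes are regular. Let $\xib_a$ be the
displacement of the vertex $a$, with $\xib_a=\boldsymbol0$ on $\Gamma$. For $\chi\equiv1$,
\eqref{checker} becomes
\[
(q_h,\rot\thb_h)=\sum_a\thb_a\cdot(T\xib)_a,\qquad
(T\xib)_a:=(-1)^a(\xib_E+\xib_W-\xib_N-\xib_S).
\]
The operator $\xi\mapsto\xi_E+\xi_W-\xi_N-\xi_S$ is diagonal in the discrete sine basis, with
eigenvalues
\[
2\cos\frac{k\pi}n-2\cos\frac{l\pi}{n+1},\qquad 1\le k<n,\quad 1\le l\le n .
\]
None of them vanishes, because $n$ and $n+1$ are coprime. So $T$ is invertible.

In case (i) put $\ell(\thb_h):=(\fb,\thb_h^\perp)$. In case (ii) choose $\gb\in L^2(\O)^2$ with
$-\dv\gb=g$ and put $\ell(\thb_h):=(\gb,\Rh\thb_h)$. In both cases
$\ell(\thb_h)=\sum_a\thb_a\cdot F_a(\xib)$. The map $F$ is continuous, since the basis functions
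depend continuously on the vertices in $L^2(\O)$. For small $\tau>0$, the map
$\xib\mapsto\tau T^{-1}F(\xib)$ sends $\{\max_a|\xib_a|\le r\}$ into itself. By Brouwer's theorem it
has a fixed point, and on the corresponding mesh
\[
\ell(\thb_h)=\tau^{-1}(q_h,\rot\thb_h)\qquad\forall\thb_h\in\bH_h .
\]

In case (i) this gives $(\fb,\ub_h)=\tau^{-1}(q_h,\dv\ub_h)=0$, so $\ub_h=\boldsymbol0$ by
\eqref{energy}. In case (ii), \eqref{defect} gives
\[
(g,w_h)=(\gb,\nabla w_h-\Rh\thb_h)+\tau^{-1}(q_h,\rot\thb_h)\le C_*t^2\|\sgb_h\|_0,
\]
where $C_*$ depends on the mesh and on $g$, but not on $t$. By \eqref{energy},
$|\thb_h|_1+t\|\sgb_h\|_0=O(t)$, and hence $|w_h|_1=O(t)$.
\end{proof}

Since $r$ may tend to zero as fast as we please, no assumption that the cells are asymptotically
parallelograms, at any rate, can by itself guarantee convergence.

\subsection{Trapezoidal meshes: failure for every load}\label{sec:trap}
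The meshes of Theorem~\ref{thm:lock} depend on the load. We now give a single family for all loads.
Let $h=1/n$ and $\zb_a:=(ih,jh)$, and fix $0\le\delta<\frac12$. The mesh $\Th^\delta$ has boundary
vertices $\zb_a$ and interior vertices
\[
\xb_a:=\zb_a+(-1)^a\delta h\,\mathbf e_1,\qquad\mathbf e_1:=(1,0).
\]
Away from $\Gamma$ its cells are congruent isosceles trapezoids. Assumptions $\mathbf{A_1}$ and
$\mathbf{A_2}$ hold for $n\ge3$.

We test with a smoothly modulated checkerboard, a device used on square grids in \cite{BN}. Given
$\chi\in C_c^\infty(\O)$, let $q_h$ be defined by $\chi_{K_{ij}}:=\chi((i+\frac12)h,(j+\frac12)h)$.

\begin{lemma}\label{lem:checker}
For $h$ small enough, depending on $\chi$,
\begin{equation}\label{bound}
|(q_h,\rot\thb_h)|\le C(\chi)\,h\|\thb_h\|_1
\end{equation}
for all continuous piecewise bilinear $\thb_h$ on $\Th^\delta$, with or without boundary conditions.
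If $\thb_h\in\bH_h$ and $\thb_h\to\thb$ strongly in $\bH$, then
\begin{equation}\label{limit}
h^{-1}(q_h,\rot\thb_h)\to\delta\,\big(\partial_x\thb,(\partial_x\chi,-\partial_y\chi)\big).
\end{equation}
\end{lemma}
\begin{proof}
Near the support of $\chi$, the four neighbours of a vertex have the same displacement. So the
differences of positions in \eqref{checker} are those of the square grid, and
\[
h^{-1}(q_h,\rot\thb_h)=h\sum_a(-1)^a\thb_a\cdot\gb_h(\zb_a),\qquad
\gb_h:=\frac{\chi_{NE}-\chi_{SW}}{2h}(1,-1)+\frac{\chi_{SE}-\chi_{NW}}{2h}(1,1).
\]
Here $\chi_{NE}(\zb):=\chi(\zb+\frac h2(1,1))$, and similarly for the other three directions. The
fields $\gb_h$ are supported in a fixed compact subset of $\O$, and they converge to
$\gb:=(\partial_x\chi,-\partial_y\chi)$ uniformly with all derivatives.

For a finitely supported grid function $\phi$ we have
\begin{equation}\label{parts}
\sum_{i,j}(-1)^{i+j}\phi_{ij}=-\tfrac12\sum_{i,j}(-1)^{i+j}(\phi_{i+1,j}-\phi_{ij}).
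\end{equation}
With $\phi_a=\thb_a\cdot\gb_h(\zb_a)$ this gives
\[
h^{-1}|(q_h,\rot\thb_h)|\le C(\chi)h\sum_{i,j}\big(|\thb_{i+1,j}-\thb_{ij}|+h|\thb_{ij}|\big)
\le C(\chi)\|\thb_h\|_1,
\]
which is \eqref{bound}.

Nodal interpolants of smooth fields converge in $\bH$. By \eqref{bound} and density, it therefore
suffices to prove \eqref{limit} when $\thb\in C_c^\infty(\O)^2$ and $\thb_a=\thb(\xb_a)$. In that
case $\thb_a=\thb_h^+(\zb_a)+(-1)^ah\,\thb_h^-(\zb_a)$, where
\[
\thb^+_h(\zb):=\frac{\thb(\zb+\delta h\mathbf e_1)+\thb(\zb-\delta h\mathbf e_1)}2,\qquad
\thb^-_h(\zb):=\frac{\thb(\zb+\delta h\mathbf e_1)-\thb(\zb-\delta h\mathbf e_1)}{2h}.
\]
Two applications of \eqref{parts} show that $\thb_h^+$ contributes $O(h)$. The contribution of
$\thb_h^-$ is the Riemann sum $h^2\sum_a(\thb_h^-\cdot\gb_h)(\zb_a)$, which tends to
$\delta(\partial_x\thb,\gb)$.
\end{proof}

\begin{lemma}\label{lem:wave}
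Let $\delta>0$ and $\psi\in\Phi$. Suppose that, along a sequence $h\to0$, there are fields
$\thb_h\in\bH_h$ on $\Th^\delta$ with $\thb_h\to\nabla\psi$ in $\bH$ and
$\|\Pi_0\rot\thb_h\|_0=o(h)$. Then $\psi=0$.
\end{lemma}
\begin{proof}
The functions $q_h$ are bounded and piecewise constant, so the left-hand side of \eqref{limit} tends
to zero. Hence $\phi:=\partial_x\psi\in H^1_0(\O)$ solves the wave equation
\[
(\partial_x\phi,\partial_x\chi)=(\partial_y\phi,\partial_y\chi)
\]
for all $\chi\in C_c^\infty(\O)$, and by density for all $\chi\in H^1_0(\O)$. Taking
$\chi=\sin(k\pi x)\vartheta(y)$ with $\vartheta\in C_c^\infty(0,1)$, we see that
\[
\phi_k(y):=\int_0^1\phi(x,y)\sin(k\pi x)\,dx=-k\pi\int_0^1\psi(x,y)\cos(k\pi x)\,dx
\]
satisfies $\phi_k''+k^2\pi^2\phi_k=0$. The second expression shows that $\phi_k\in H^2_0(0,1)$, so
$\phi_k=0$ for all $k\ge1$. Thus $\partial_x\psi=0$, and so $\psi=0$.
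\end{proof}

\begin{theorem}\label{thm:trap}
Let $\eps=\eps(h)$ and $t=t(h)$ tend to zero as $h\to0$.
\begin{itemize}
\item[(i)] Let $0<\delta<\frac12$ and use the meshes $\Th^\delta$. If $\eps=O(h^2)$, which includes
$\eps=0$, then for every $\fb$ with $\ub^0\ne\boldsymbol0$,
\[
\liminf_{h\to0}\|\ub-\ub_h\|_0>0 .
\]
If $t=O(h^2)$, then for every $g\ne0$,
\[
\liminf_{h\to0}\|w-w_h\|_0>0 .
\]
\item[(ii)] On any family of meshes satisfying $\mathbf{A_1}$, we have $|\ub-\ub_h|_1\to0$ if
$h^2=o(\eps)$, and $|\thb-\thb_h|_1+|w-w_h|_1\to0$ if $h^2=o(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
We may replace $\ub$ by $\ub^0$ and $(w,\thb)$ by $(w^0,\nabla w^0)$. By \eqref{energy},
\eqref{apriori} and \eqref{Rh}, the discrete solutions are bounded in $H^1$, and
\begin{equation}\label{constraints}
\|\Pi_0\dv\ub_h\|_0=\eps\|p_h\|_0\to0,\qquad
\|\nabla w_h-\thb_h\|_0\le t^2\|\sgb_h\|_0+Ch|\thb_h|_1\to0 .
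\end{equation}

Suppose that $\ub_h\to\ub^0$ in $L^2$ along a subsequence. Then $\ub_h\rightharpoonup\ub^0$ in $\bH$,
and by \eqref{energy}
\[
A(\ub_h,\ub_h)+\eps\|p_h\|_0^2\to(\fb,\ub^0)=A(\ub^0,\ub^0).
\]
Therefore
\begin{equation}\label{strong:flow}
\ub_h\to\ub^0\ \text{ in }\bH,\qquad\eps\|p_h\|_0^2\to0 .
\end{equation}
Similarly, if $w_h\to w^0$ in $L^2$ along a subsequence, then $\thb_h\rightharpoonup\nabla w^0$ by
\eqref{constraints}, and \eqref{energy} gives
\begin{equation}\label{strong:plate}
\thb_h\to\nabla w^0\ \text{ in }\bH,\qquad t\|\sgb_h\|_0\to0 .
\end{equation}

\textit{Proof of (i).} If the first assertion fails, \eqref{strong:flow} holds along a subsequence.
Since $\eps=O(h^2)$, we get $\|\Pi_0\dv\ub_h\|_0=\eps\|p_h\|_0=o(h)$. We write $\ub_h=\thb_h^\perp$
and $\ub^0=\curl\psi$. Lemma~\ref{lem:wave} gives $\ub^0=\boldsymbol0$, a contradiction.

If the second assertion fails, \eqref{strong:plate} holds along a subsequence. By \eqref{defect} and
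$t=O(h^2)$,
\[
\|\Pi_0\rot\thb_h\|_0\le Ch^{-1}t^2\|\sgb_h\|_0=o(h).
\]
Lemma~\ref{lem:wave} gives $w^0=0$, hence $g=0$, again a contradiction.

\textit{Proof of (ii).} The discrete solutions minimize
\[
\tfrac12A(\vb_h,\vb_h)+\tfrac1{2\eps}\|\Pi_0\dv\vb_h\|_0^2-(\fb,\vb_h)\quad\text{and}\quad
\tfrac12A(\etb_h,\etb_h)+\tfrac1{2t^2}\|\nabla v_h-\Rh\etb_h\|_0^2-(g,v_h).
\]
For $\phi\in C_c^\infty(\O)$, let $(v_h,\etb_h)$ be the nodal interpolant of $(\phi,\nabla\phi)$, and
let $\vb_h:=\etb_h^\perp$. The error of the trapezoidal rule gives $\Lambda_e(v_h,\etb_h)=O(h^3)$.
By \eqref{defect}, the two penalty terms are $O(h^2/\eps)$ and $O(h^4/t^2)$, and so they tend to
zero.

By \eqref{constraints}, a weak limit point of the discrete solutions has the form $\curl\psi$ or
$(\psi,\nabla\psi)$, with $\psi\in\Phi$. By lower semicontinuity, its energy does not exceed that of
$\curl\phi$ or $(\phi,\nabla\phi)$, for any $\phi\in C_c^\infty(\O)$. It is therefore $\ub^0$ or
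$(w^0,\nabla w^0)$. Strong convergence follows from \eqref{constraints}--\eqref{strong:plate}.
\end{proof}

\begin{remark}\label{rem:3d}
The trilinear--constant element fails in the same way on the meshes of $(0,1)^3$ with cells
$K\times[kh,(k+1)h]$, $K\in\Th^\delta$. Put $\bar\vb:=\int_0^1(v_1,v_2)\,dz$. Then
$\bar\ub_h\in\bH_h$, the field $\bar\ub^0$ is solenoidal, and
$\|\Pi_0\dv\bar\ub_h\|_0\le\|\Pi_0\dv\ub_h\|_0$. The proof of \eqref{strong:flow} is unchanged.
By Lemma~\ref{lem:wave}, if $\delta>0$, $\eps=O(h^2)$ and $\bar\ub^0\ne\boldsymbol0$, no subsequence
of $\ub_h$ converges to $\ub^0$ in $L^2$.
\end{remark}

\subsection{The inf-sup constant of a randomly perturbed grid}
The last assertion of Theorem~\ref{thm:random} cannot be improved to a uniform lower bound.

\begin{proposition}\label{prop:infsup}
For a random $\delta$-perturbation of the square grid, with $\delta$ fixed, $\beta_h\to0$ in
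probability.
\end{proposition}
\begin{proof}
Fix $0\ne\chi\in C_c^\infty(\O)$ and a large integer $k$. In a given block of $k\times k$ cells, all
vertices are displaced by at most $h/k$ with a probability which is bounded below independently of
$h$. Blocks without common vertices are independent. So such a block exists with probability
tending to one.

Rescale this block to the unit square, which does not change the quotient in the definition of
$\beta_h$. Let $q$ be the modulated checkerboard of Lemma~\ref{lem:checker} with mesh size $1/k$,
extended by zero. Then $\|q\|_0\ge c(\chi)$.

Let $\thb_h\in\bH_h$. On the unperturbed block, with the same nodal values, \eqref{bound} and the
Poincar\'e inequality give $|(q,\rot\thb_h)|\le C(\chi)k^{-1}|\thb_h|_1$. Here we used that
constants may be subtracted from $\thb_h$. The rescaled displacements are at most $k^{-2}$. By
\eqref{diag}, they change each of the $k^2$ cell integrals by at most $Ck^{-2}|\thb_h|_{1,K}$, so
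the same bound holds on the perturbed block.

For small $h$ the block covers less than a quarter of $\O$, so subtracting the mean value of $q$
reduces its norm by a factor of at most two. Hence $\beta_h\le C(\chi)/k$ with probability tending
to one, and $k$ is arbitrary.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AMS} D. Adak, D. Mora and A. Silgado, The Morley-type virtual element method for the
Navier--Stokes equations in stream-function form on general meshes, arXiv:2212.02173 (2022).

\bibitem{ABSV} P.F. Antonietti, L. Beir\~ao da Veiga, S. Scacchi and M. Verani, A $C^1$ virtual
element method for the Cahn--Hilliard equation with polygonal meshes, \textit{SIAM J. Numer. Anal.}
54 (2016), 34--56.

\bibitem{ABF} D.N. Arnold, D. Boffi and R.S. Falk, Approximation by quadrilateral finite elements,
\textit{Math. Comp.} 71 (2002), 909--922.

\bibitem{AF} D.N. Arnold and R.S. Falk, A uniformly accurate finite element method for the
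Reissner--Mindlin plate, \textit{SIAM J. Numer. Anal.} 26 (1989), 1276--1290.

\bibitem{BB} K.J. Bathe and F. Brezzi, On the convergence of a four-node plate bending element based
on Mindlin--Reissner plate theory and a mixed interpolation, in \textit{The Mathematics of Finite
Elements and Applications V}, Academic Press, 1985, 491--503.

\bibitem{BD} K.J. Bathe and E.N. Dvorkin, A four-node plate bending element based on
Mindlin/Reissner plate theory and a mixed interpolation, \textit{Internat. J. Numer. Methods Engrg.}
21 (1985), 367--383.

\bibitem{BL} L. Beir\~ao da Veiga and K. Lipnikov, A mimetic discretization of the Stokes problem
with selected edge bubbles, \textit{SIAM J. Sci. Comput.} 32 (2010), 875--893.

\bibitem{BN} J.M. Boland and R.A. Nicolaides, On the stability of bilinear--constant
velocity--pressure finite elements, \textit{Numer. Math.} 44 (1984), 219--222.

\bibitem{BF} F. Brezzi and M. Fortin, \textit{Mixed and Hybrid Finite Element Methods}, Springer,
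1991.

\bibitem{BG} Yu.A. Brudnyi and M.I. Ganzburg, On an extremal problem for polynomials in $n$
variables, \textit{Math. USSR-Izv.} 7 (1973), 345--356.

\bibitem{DHHLR} R.G. Dur\'an, E. Hern\'andez, L. Hervella-Nieto, E. Liberman and R. Rodr\'{\i}guez,
Error estimates for low-order isoparametric quadrilateral finite elements for plates,
\textit{SIAM J. Numer. Anal.} 41 (2003), 1751--1772.

\bibitem{DL} R. Dur\'an and E. Liberman, On mixed finite element methods for the Reissner--Mindlin
plate model, \textit{Math. Comp.} 58 (1992), 561--573.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some
related questions, in \textit{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{GS} P.M. Gresho and R.L. Sani, \textit{Incompressible Flow and the Finite Element Method},
Wiley, 1998.

\bibitem{HY} J. Huang and Y. Yu, A medius error analysis for nonconforming virtual element methods
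for Poisson and biharmonic equations, \textit{J. Comput. Appl. Math.} 386 (2021), 113229.

\bibitem{JP} C. Johnson and J. Pitk\"aranta, Analysis of some mixed finite element methods related
to reduced integration, \textit{Math. Comp.} 38 (1982), 375--400.

\bibitem{LR} P. Le Tallec and V. Ruas, On the convergence of the bilinear-velocity constant-pressure
finite element method in viscous flow, \textit{Comput. Methods Appl. Mech. Engrg.} 54 (1986),
235--243.

\bibitem{NPR} J.C. Nagtegaal, D.M. Parks and J.R. Rice, On numerically accurate finite element
solutions in the fully plastic range, \textit{Comput. Methods Appl. Mech. Engrg.} 4 (1974),
153--177.

\bibitem{PS} J. Pitk\"aranta and R. Stenberg, Error bounds for the approximation of the Stokes
problem using bilinear/constant elements on irregular quadrilateral meshes, in \textit{The
Mathematics of Finite Elements and Applications V}, Academic Press, 1985, 325--334.

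\bibitem{SGLG} R.L. Sani, P.M. Gresho, R.L. Lee and D.F. Griffiths, The cause and cure (?) of the
spurious pressures generated by certain FEM solutions of the incompressible Navier--Stokes
equations: Part~1, \textit{Internat. J. Numer. Methods Fluids} 1 (1981), 17--43.

\bibitem{St} R. Stenberg, Analysis of mixed finite element methods for the Stokes problem: a unified
approach, \textit{Math. Comp.} 42 (1984), 9--23.

\end{thebibliography}

\end{document}
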